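\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Resolution of the Doob--Martin kernel]{The resolution of the Doob--Martin kernel for growing random words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Evans identified the Doob--Martin boundary of the Markov chain that grows a word by shuffling in one $a$ and one $b$ at each step. We determine how accurately the first $k$ steps of a bridge locate its limit. Consider the least total variation distance between the first $k$ steps of two bridges whose limits are at distance at least $\eps$. It is zero below the scale $\eps \asymp 1/k$, it is $\exp(-\Theta(1/(k\eps^2)))$ between the scales $1/k$ and $1/\sqrt{k}$, and it approaches one above the scale $1/\sqrt{k}$. This gives the minimax rate for estimating a boundary point from random subwords. We also solve the approximate form of the $k$-deck problem: as $n \to \infty$ and then $k \to \infty$, the numbers of occurrences of the subwords of length $k$ determine the prefix counts of a word of length $n$ up to a worst-case error asymptotic to $\pi n/(4k)$. Finally, if each letter of the infinite word $ab^3a^5b^7\cdots$ or of its complement is retained with probability $\rho$, then the laws of the first $K$ retained letters are within $C\exp(-c/(\rho\log(2+\rho K)))$ of each other. The indistinguishability results all come from placing two words in an analytic family of pairs whose members coincide at many values of the parameter.
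\end{abstract}

\maketitle

\section{Introduction}

Lay out a long row of red and black cards, equally many of each color, and hide it from a friend. Pick $k$ red and $k$ black cards at random and report only the order in which their colors occur. Your friend may ask for many independent reports and wants to know roughly where the red cards lie. When $k=1$, no number of reports will distinguish a row whose four quarters are red, black, black, red from the row with the colors reversed. Larger values of $k$ do better, and we ask how much better.

Call the colors $a$ and $b$. A report is then the state at time $k$ of a bridge for the chain of Choi and Evans \cite{CE}, which builds a word by inserting one $a$ and one $b$ uniformly at random at each step. They showed that the points of the Doob--Martin boundary are the possible shapes of a very long row. Such a shape is a function $f:[0,1]\to[0,1]$ with integral $\frac12$, the local frequency of $a$. The same objects appear as limits of words in \cite{HKP,Ken}. The natural distance between two of them is
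\[
d(f,g) := \sup_{0 \le t \le 1} \Big| \int_0^t (f-g) \Big|.
\]
The theorem of \cite{CE} implies that distinct boundary points are separated by the first $k$ steps of their bridges for some $k$. It does not say for which $k$, or by how much.

The probabilities of seeing $a$ in each position of a report carry about $k$ moments of $f$. The law of the whole report has $\binom{2k}{k}$ entries, which depend nonlinearly on $f$, so one might expect it to have far better resolution. We show that in the worst case it does not.

More specifically, let $\omega_k(\eps)$ be the infimum of the total variation distance between the first $k$ steps of two bridges whose limits satisfy $d(f,g)\ge\eps$. We prove in Theorem~\ref{thm:modulus} that $\omega_k(\eps)=0$ for $\eps\le 1/(4k+2)$ and that, for an absolute constant $c>0$,
\[
-\log \omega_k(\eps) \asymp \frac{1}{k\eps^2}, \qquad \frac{10}{k}\le\eps\le\frac{c}{\sqrt k}.
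\]
It follows that the best accuracy attainable from $R\ge k$ reports is of order $\max\{1/k,\,1/\sqrt{k\log R}\}$. The same rate occurs for mixtures of binomial distributions \cite{TKV,VKVK}. There the data consist of nothing but moments, and the lower bounds come from matching them. Here every nonlinear statistic has to be matched as well.

The exact version of our question is the $k$-deck problem. The $k$-deck of a word records how often each word of length $k$ occurs in it as a subword, not necessarily contiguously. Decks with $k$ of order $\sqrt n$ determine all words of length $n$ \cite{KR,FK}, whereas some $k=\exp(\Omega(\sqrt{\log n}))$ do not suffice \cite{DS}; see \cite{NP26,Ang} for recent work. We do not improve either of these bounds, but we solve the problem in the limit of long words. Let $r_k$ be the limit as $n\to\infty$ of the largest difference, divided by $n$, between the numbers of letters $a$ in corresponding prefixes of two words of length $n$ with the same $k$-deck. The construction of \cite{DS} gives $r_k\ge\exp(-O(\log^2k))$. We show in Theorems~\ref{thm:exact} and~\ref{thm:finite} that the limit exists and that
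\[
\frac12\sin\frac{\pi}{2k+2}\le r_k\le\frac{\pi}{4k}.
\]

The method also applies to traces, the subwords obtained by retaining each letter independently with probability $\rho$. Exponential lower bounds on the number of traces needed to identify a word were proved in \cite{DOS,NP} for procedures that use only single-letter marginals. For unrestricted procedures that see whole traces and fixed $\rho$, the number needed is superpolynomial in the length of the word \cite{OAI} and at most quasipolynomial \cite{BVW}. We show in Theorem~\ref{thm:trace} that any procedure which sees only the first $O(1/\rho)$ letters of each trace needs $\exp(\Omega(1/\rho))$ traces to find even the first letter of the word. This order is optimal, and allowing $K$ letters costs only a factor $\log(2+\rho K)$ in the exponent. The theorem does not give a new bound for whole traces of finite words.

One ingredient has a history in physics. Two alternating words whose runs end at the Chebyshev points have the same subword densities to high order. This is equivalent to the universality of Uhrig's dynamical decoupling sequence \cite{Uhr}, which was conjectured in \cite{LWD} and proved by Yang and Liu \cite{YL}. That result concerns finitely many terms of a power series and says nothing about subwords much longer than the number of runs, which is the range needed for $\omega_k$. Our main device is a one-parameter deformation of a pair of words under which the two words coincide, by cancellation, along an arithmetic progression of parameter values. Counting zeros gives a short proof of the Yang--Liu identity, and the maximum principle gives the exponential estimates.

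\section{Background on the boundary and on random subwords}
\label{sec:background}

Let $\bW_k$ be the set of words with $k$ letters $a$ and $k$ letters $b$. We use the following results of \cite{CE}. The Doob--Martin boundary is in bijection with the pairs $(\mu,\nu)$ of probability measures on $[0,1]$ such that $\frac12(\mu+\nu)$ is Lebesgue measure. The state at time $k$ of the bridge to $(\mu,\nu)$ is distributed as the word obtained by sampling $k$ points from $\mu$ and $k$ points from $\nu$ independently, marking them $a$ and $b$ respectively, and reading the marks from left to right. All bridges have the same backward transition probabilities. Hence the total variation distance between the first $k$ steps of two bridges equals the distance between their states at time $k$. We write $\TV(P,Q):=\frac12\|P-Q\|_1$.

\begin{defn}
A {\em profile} is a measurable function $f:[0,1]\to[0,1]$, considered up to null sets. It is {\em balanced} if $\int_0^1 f=\frac12$. Put $f_a:=f$ and $f_b:=1-f$, and for a word $w=w_1\cdots w_k$ put
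\[
S_w(f):=\int_{0<t_1<\cdots<t_k<1}\prod_{i=1}^k f_{w_i}(t_i)\,dt_1\cdots dt_k .
\]
Write $S(f):=\sum_w S_w(f)\,w$, a formal power series in the noncommuting variables $a,b$. Let $P_k^f$ be the probability measure on $\{a,b\}^k$ with $P_k^f(w):=k!\,S_w(f)$.
\end{defn}

Thus $P_k^f$ is the law of the word obtained by taking $k$ independent uniform points and marking a point at $t$ with $a$ with probability $f(t)$. The set of profiles is compact for the metric $d$, and each $S_w$ is continuous on it.

Boundary points correspond to balanced profiles through $\mu(dt)=2f(t)\,dt$. The law of the bridge at time $k$ is
\begin{equation}\label{eq:Q}
Q_k^f(w)=4^k(k!)^2S_w(f),\qquad w\in\bW_k,
\end{equation}
and the extended Doob--Martin kernel is $w\mapsto 4^kP_{2k}^f(w)$.

\begin{rem}\label{rem:sim}
Deleting letters at random turns $P_k^f$ into $P_j^f$ for $j\le k$. The last letter under $P_j^f$ is $a$ with probability $j\int_0^1 f(t)t^{j-1}\,dt$. So $P_k^f$ determines the moments of $f$ of orders $0,\ldots,k-1$. Also, a sample from $Q_k^f$ yields one from $P_k^f$: draw a binomial$(k,\frac12)$ variable $j$, and keep $j$ of the letters $a$ and $k-j$ of the letters $b$ uniformly at random. Therefore $\TV(P_k^f,P_k^g)\le\TV(Q_k^f,Q_k^g)$ for balanced $f,g$.
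\end{rem}

Suppose that $f$ and $g$ have the same integral. Set $H(t):=\int_0^t(f-g)$, and let $G$ be the odd $2\pi$-periodic function with
\begin{equation}\label{eq:G}
G(\theta):=H(\sin^2(\theta/2)),\qquad 0\le\theta\le\pi .
\end{equation}
Then $G$ is Lipschitz, $\|G'\|_\infty\le\frac12$, and $\|G\|_\infty=d(f,g)$.

We need three classical facts about $2\pi$-periodic functions; see, for example, \cite{DL}.
\begin{itemize}
\item (Bohr) If $G$ is Lipschitz and orthogonal to all trigonometric polynomials of degree less than $k$, then $\|G\|_\infty\le\frac{\pi}{2k}\|G'\|_\infty$.
\item (Bernstein) If $T$ is a trigonometric polynomial of degree at most $n$, then $\|T'\|_\infty\le n\|T\|_\infty$.
\item (Fej\'er--Korovkin) For $n\ge0$ there is a nonnegative trigonometric polynomial $J_n$ of degree at most $n$ with $\int_{-\pi}^\pi J_n=1$ and $\int_{-\pi}^\pi J_n(\theta)\cos\theta\,d\theta=\cos\frac{\pi}{n+2}$.
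\end{itemize}
Since $|\theta|\le\pi|\sin(\theta/2)|$ on $[-\pi,\pi]$, the third fact and the Cauchy--Schwarz inequality give $\int_{-\pi}^\pi|\theta|J_n(\theta)\,d\theta\le\pi\sin\frac{\pi}{2n+4}$. For the function in \eqref{eq:G} this implies
\begin{equation}\label{eq:jackson}
\|G-J_n*G\|_\infty\le\frac{\pi^2}{4(n+2)}.
\end{equation}

\section{A family of pairs of words with many coincidences}
\label{sec:family}

Fix an integer $m\ge2$ and put $\delta:=\pi/m$ and $\theta_j:=(j+\frac12)\delta$. Let $c_j$ be the letter $a$ for even $j$ and $b$ for odd $j$, and let $\bar c_j$ be the other letter.

\begin{defn}
Given an odd trigonometric polynomial $\varphi$ and $z\in\bC$, define the formal power series
\[
X(z):=\prod_{j=0}^{m-1}\exp\big(\varphi(\theta_j+z)\,c_j\big),\qquad
Y(z):=\prod_{j=0}^{m-1}\exp\big(\varphi(\theta_j-z)\,\bar c_j\big).
\]
Products are always taken from left to right in increasing order of the index.
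\end{defn}

Suppose that $\varphi>0$ on $(0,\pi)$ and $\sum_{j=0}^{m-1}\varphi(\theta_j)=1$. Divide $[0,1]$ into consecutive intervals of lengths $\varphi(\theta_0),\ldots,\varphi(\theta_{m-1})$, and let $f_\varphi$ be the indicator of the union of those with even index. Then
\[
X(0)=S(f_\varphi),\qquad Y(0)=S(1-f_\varphi).
\]
For other values of $z$ the runs may have negative or complex lengths.

\begin{lem}\label{lem:zeros}
If $\cos(mz)=0$, then $X(z)=Y(z)$.
\end{lem}

\begin{proof}
Put $e_j:=\exp(\varphi(\theta_j+z)c_j)$ for all integers $j$. This sequence has period $2m$. We have $c_{2m-1-j}=\bar c_j$ and $\varphi(\theta_{2m-1-j}+z)=-\varphi(\theta_j-z)$, so
\[
X(z)Y(z)^{-1}=e_0e_1\cdots e_{2m-1}.
\]
By assumption $z=(\ell-\frac12)\delta$ for an integer $\ell$, so $\theta_j+z=(j+\ell)\delta$. The indices $-\ell-i$ and $-\ell+i$ have the same parity and $\varphi$ is odd. Hence $e_{-\ell-i}=e_{-\ell+i}^{-1}$. Moreover, $e_{-\ell}=e_{-\ell+m}=1$ because $\varphi(0)=\varphi(\pi)=0$. The product $e_{-\ell-m+1}\cdots e_{-\ell+m}$ therefore collapses to $1$. It is a cyclic rearrangement of $e_0\cdots e_{2m-1}$, and so the two products are conjugate.
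\end{proof}

\begin{prop}\label{prop:identity}
If $\varphi$ has degree $p$ and $kp<m$, then $X(z)$ and $Y(z)$ agree in all degrees up to $k$ for every $z \in \bC$.
\end{prop}

\begin{proof}
The coefficient in $X(z)-Y(z)$ of a word of length at most $k$ is a trigonometric polynomial in $z$ of degree less than $m$. By Lemma~\ref{lem:zeros} it has $2m$ zeros in $[0,2\pi)$, so it vanishes identically.
\end{proof}

The case where $\varphi$ is a multiple of $\sin$ and $z=0$ is the theorem of Yang and Liu \cite{YL}.

\begin{rem}\label{rem:balanced}
If $p<m$, then agreement in degree one shows that $f_\varphi$ is balanced. One of the $m$ intervals has length at least $1/m$, and the function $\int_0^t(2f_\varphi-1)$ changes by that length across it. Hence $d(f_\varphi,1-f_\varphi)\ge1/(2m)$.
\end{rem}

\section{Boundary points with the same subword densities}

\begin{lem}\label{lem:moments}
If two profiles $f,g$ have the same moments of orders $0,\ldots,k-1$, then $d(f,g)\le\pi/(4k)$.
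\end{lem}

\begin{proof}
Let $G$ be as in \eqref{eq:G}, and let $T_j$ be the Chebyshev polynomial of degree $j$. For $1\le j<k$, integration by parts gives
\[
j\int_0^\pi G(\theta)\sin(j\theta)\,d\theta=\int_0^1\big(f(t)-g(t)\big)T_j(1-2t)\,dt=0 .
\]
As $G$ is odd, Bohr's inequality applies.
\end{proof}

\begin{thm}\label{thm:exact}
Put $r_k:=\sup\{d(f,g):P_k^f=P_k^g\}$. Then
\[
\frac12\sin\frac{\pi}{2k+2}\le r_k\le\frac{\pi}{4k}.
\]
The lower bound is witnessed by a pair of balanced profiles.
\end{thm}

\begin{proof}
The upper bound follows from Remark~\ref{rem:sim} and Lemma~\ref{lem:moments}.

For the lower bound take $m=k+1$ and $\varphi(\theta)=\sin(\delta/2)\sin\theta$. The intervals that define $f_\varphi$ have endpoints $t_j=\frac12(1-\cos j\delta)$, $0\le j\le m$. By Proposition~\ref{prop:identity}, the balanced profiles $f_\varphi$ and $1-f_\varphi$ have the same $P_k$. The identity
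\[
\tfrac12\tan(\delta/2)\big(\sin j\delta+\sin(j+1)\delta\big)=\varphi(\theta_j)
\]
and induction on $j$ show that
\[
\int_0^{t_j}(2f_\varphi-1)=\tfrac12(-1)^{j-1}\tan(\delta/2)\sin j\delta .
\]
For $j=\lfloor m/2\rfloor$ we have $\sin j\delta\ge\cos(\delta/2)$. Thus $d(f_\varphi,1-f_\varphi)\ge\frac12\sin(\delta/2)$.
\end{proof}

Say that a profile has $m$ {\em runs} if it takes the values $0$ and $1$ alternately on $m$ consecutive intervals that partition $[0,1]$.

\begin{cor}
For $m\ge2$, the least $k$ such that every profile $f$ with $m$ runs is determined among all profiles by $P_k^f$ is exactly $m$.
\end{cor}

\begin{proof}
The pair just constructed shows that $k=m-1$ is not enough. If $f$ has $m$ runs, choose a polynomial $q$ of degree $m-1$ that is positive inside the intervals where $f=1$ and negative inside the others. Then $(f-g)q\ge0$ for every profile $g$. If $P_m^g=P_m^f$, then $\int_0^1(f-g)q=0$, and so $g=f$.
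\end{proof}

\begin{rem}
The shortest run in the proof of Theorem~\ref{thm:exact} has length $\sin^2(\pi/2m)$. Rescale so that this length is $1$. We obtain two words with real run lengths, all at least $1$, that have total length $n\sim4m^2/\pi^2$, begin with different letters, and have the same subword densities up to length $m-1\sim\frac\pi2\sqrt n$. Any proof that $o(\sqrt n)$ suffices in the $k$-deck problem must therefore use more about the run lengths than that they are at least $1$.
\end{rem}

\section{The separation of boundary points after \texorpdfstring{$k$}{k} steps}

\begin{defn}
For $k\ge1$ and $0<\eps\le\frac12$, put
\[
\omega_k(\eps):=\inf\big\{\TV(Q_k^f,Q_k^g): f,g\text{ balanced},\ d(f,g)\ge\eps\big\}.
\]
\end{defn}

We first show that a pair with $m$ runs can remain hard to separate until $k$ is of order $m^2$. We take $\varphi$ proportional to $\sin^3$, because the higher order zeros at $0$ and $\pi$ keep the total length of the runs under control when $z$ is complex.

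\begin{prop}\label{prop:upper}
For each $m\ge4$ there is a balanced profile $f$ with $d(f,1-f)\ge1/(2m)$ such that, for every $k\ge1$,
\[
\TV(Q_k^f,Q_k^{1-f})\le3\exp\Big(-\frac{m^2}{72k}\Big).
\]
\end{prop}

\begin{proof}
For real $x$ put $s(x):=\sum_{j=0}^{m-1}|\sin(\theta_j+x)|^3$. Take $\varphi:=\sin^3/s(0)$ and $f:=f_\varphi$. By Remark~\ref{rem:balanced}, $f$ is balanced and $d(f,1-f)\ge1/(2m)$.

We begin by bounding $\Lambda(z):=\sum_{j=0}^{m-1}|\varphi(\theta_j+z)|$. The function $s$ is even, has period $\delta$, and is twice continuously differentiable with $|s''|\le3m$. Hence $s(x)\le s(0)+3m\delta^2/8$. Also $s(0)\ge\sum_j\sin^4\theta_j=3m/8$. For real $\theta$ and $y$,
\[
|\sin(\theta+iy)|^3=(\sin^2\theta+\sinh^2y)^{3/2}\le|\sin\theta|^3+\tfrac32\sinh^2y\cosh y .
\]
Combining these estimates gives
\begin{equation}\label{eq:Lambda}
\Lambda(x+iy)\le1+\delta^2+4\sinh^2y\cosh y\le1+\delta^2+9y^2,\qquad |y|\le1 .
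\end{equation}

Let $D(z)\in\bC^{\bW_k}$ be the vector of coefficients of $4^k(k!)^2(X(z)-Y(z))$ on $\bW_k$. By \eqref{eq:Q}, $D(0)=Q_k^f-Q_k^{1-f}$. Let $A$ and $B$ be the contributions to $\Lambda(z)$ of the even and the odd indices. Replacing each run length by its modulus, and then letting the variables commute, shows that the moduli of the coefficients of $X(z)$ on $\bW_k$ have sum at most $A^kB^k/(k!)^2$. The same argument applies to $Y(z)$. Since $4AB\le\Lambda(z)^2$,
\[
\|D(z)\|_1\le\Lambda(z)^{2k}+\Lambda(-z)^{2k}.
\]

By Lemma~\ref{lem:zeros}, $D(z)/\cos(mz)$ is entire. It has period $2\pi$, and $|\cos(mz)|\ge\sinh(m\eta)$ when $|\operatorname{Im}z|=\eta$. The maximum principle on the strip $|\operatorname{Im}z|\le\eta$, together with \eqref{eq:Lambda}, gives
\begin{equation}\label{eq:strip}
\TV(Q_k^f,Q_k^{1-f})\le\frac{\exp\big(2k(\delta^2+9\eta^2)\big)}{\sinh(m\eta)},\qquad0<\eta\le1 .
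\end{equation}

Put $v:=m^2/(72k)$. The claim is trivial if $v<1$. It follows from Proposition~\ref{prop:identity} if $m>6k$, since the distance is then zero. Otherwise take $\eta:=m/(36k) \le 1$. The right side of \eqref{eq:strip} becomes
\[
\frac{\exp(\pi^2/(36v)+v)}{\sinh(2v)}\le\frac{2e^{\pi^2/36}}{1-e^{-4}}\,e^{-v}\le3e^{-v}. \qedhere
\]
\end{proof}

For the converse it is enough to count letters. For $0\le i\le k-2$, let $A_i$ be the number of letters $a$ among the first $i+1$ letters of a word of length $k$. Write $\bE^f$ for expectation under $P_k^f$. The next result plays the role of the bounds on Bernstein coefficients in \cite{VKVK}. We work in the supremum norm in order to avoid a polynomial loss in $k$.

\begin{prop}\label{prop:inverse}
Let $f,g$ be balanced, let $k\ge2$, and put
\[
\Delta:=\frac1k\max_{0\le i\le k-2}\big|\bE^fA_i-\bE^gA_i\big|.
\]
For every integer $n$ with $0\le n\le k/2$,
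\[
d(f,g)\le\frac{\pi^2}{4(n+2)}+e^{2n^2/k}\Delta .
\]
\end{prop}

\begin{proof}
Put $N:=k-1$, and let $\beta_i$ be the probability density on $[0,1]$ proportional to $t^i(1-t)^{N-1-i}$. A sampled point at $t$ is among the first $i+1$ points with probability $\int_t^1\beta_i$. Therefore
\[
\bE^fA_i-\bE^gA_i=k\int_0^1H\beta_i .
\]

Let $V$ be the multiple of $\cos^{2N}(\theta/2)$ that has integral $1$ over a period. For $0\le\psi\le\pi$ and $G$ as in \eqref{eq:G},
\[
(V*G)(\psi)=\int_0^\pi G(\theta)\big(V(\psi-\theta)-V(\psi+\theta)\big)\,d\theta .
\]
Expand $\cos\frac{\psi\mp\theta}{2}=\cos\frac\psi2\cos\frac\theta2\pm\sin\frac\psi2\sin\frac\theta2$ and substitute $t=\sin^2(\theta/2)$. Only odd powers of $\sin\frac\theta2$ survive the subtraction, and $dt=\sin\frac\theta2\cos\frac\theta2\,d\theta$. It follows that
\[
\big(V(\psi-\theta)-V(\psi+\theta)\big)\,d\theta=\sum_{i=0}^{N-1}\gamma_i(\psi)\beta_i(t)\,dt
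\]
with $\gamma_i(\psi)\ge0$. Integrating shows that $\sum_i\gamma_i(\psi)\le1$. Since $V*G$ is odd, we conclude that $\|V*G\|_\infty\le\Delta$.

Convolution with $V$ multiplies the $j^{\mathrm{th}}$ Fourier coefficient, $|j|\le N$, by $\lambda_j:=\binom{2N}{N+j}/\binom{2N}{N}$. The product formula for the gamma function gives
\[
\frac1{\lambda_j}=\frac{(N+j)!\,(N-j)!}{(N!)^2}=\prod_{\ell>N}\Big(1-\frac{j^2}{\ell^2}\Big)^{-1}=\sum_{r\ge0}\alpha_rj^{2r}
\]
with $\alpha_r\ge0$. On trigonometric polynomials of degree at most $n$, the inverse of convolution with $V$ is therefore $\sum_r\alpha_r(-d^2/d\theta^2)^r$. By Bernstein's inequality its norm is at most
\[
\sum_{r \ge 0}\alpha_rn^{2r}=\frac1{\lambda_n}=\prod_{\ell=1}^n\Big(1+\frac{n}{N-n+\ell}\Big)\le e^{n^2/(k-n)}\le e^{2n^2/k}.
\]
Hence $\|J_n*G\|_\infty\le e^{2n^2/k}\|J_n*V*G\|_\infty\le e^{2n^2/k}\Delta$. Now apply \eqref{eq:jackson}.
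\end{proof}

\begin{thm}\label{thm:modulus}
Put $u:=1/(k\eps^2)$.
\begin{enumerate}
\item If $\eps\le1/(4k+2)$, then $\omega_k(\eps)=0$.
\item If $\eps\le1/8$, then $\omega_k(\eps)\le3e^{-u/450}$.
\item If $10/k\le\eps\le1/2$, then $\omega_k(\eps)\ge(1+4ue^{100u})^{-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply Theorem~\ref{thm:exact} with $2k$ in place of $k$ and use \eqref{eq:Q}. For (2), apply Proposition~\ref{prop:upper} with $m=\lfloor1/(2\eps)\rfloor$, which is at least $4$ and at least $2/(5\eps)$.

For (3), suppose that $d(f,g)\ge\eps$ and take $n=\lceil5/\eps\rceil-2$. Then $n\le k/2$, and Proposition~\ref{prop:inverse} gives $\Delta\ge\frac\eps2e^{-50u}$. Choose $i$ attaining the maximum in the definition of $\Delta$.

Changing the position and the mark of one of the $k$ sampled points changes $A_i$ by at most $1$. The bounded differences inequality \cite{BLM} shows that $A_i$ has variance at most $k/4$ under both laws. Let $M$ be the midpoint of its two means, and put $\tau:=\TV(P_k^f,P_k^g)$. By the Cauchy--Schwarz inequality,
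\[
(k\Delta)^2=\Big(\sum_w\big(A_i(w)-M\big)\big(P_k^f(w)-P_k^g(w)\big)\Big)^2
\le\Big(\frac k2+\frac{(k\Delta)^2}{2}\Big)\,2\tau .
\]
Thus $\tau\ge k\Delta^2/(1+k\Delta^2)$, where $k\Delta^2\ge e^{-100u}/(4u)$. Remark~\ref{rem:sim} completes the proof.
\end{proof}

\begin{cor}
Suppose that $R\ge k\ge2$ and that we observe $R$ independent samples from $Q_k^f$. With absolute implied constants,
\[
\inf_{\hat f}\ \sup_{f}\ \bE\,d(\hat f,f)\asymp\max\Big\{\frac1k,\ \frac1{\sqrt{k\log R}}\Big\},
\]
where the infimum is over all estimators and the supremum is over all balanced profiles.
\end{cor}

\begin{proof}
If the laws of the data under $f$ and $g$ are at total variation distance at most $\frac12$, then every estimator has expected error at least $d(f,g)/8$ at one of the two. Apply this to the pair in part (1) of Theorem~\ref{thm:modulus}, and to the pair in Proposition~\ref{prop:upper} with $m=\lceil\sqrt{72k\log(6R)}\rceil$. This proves the lower bound.

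For the upper bound, convert the data into $R$ samples from $P_k^f$ as in Remark~\ref{rem:sim}. Let $\bar A_i$ be the sample mean of $A_i$, and let $\hat f$ be a balanced profile that minimizes $\max_i|\bar A_i-\bE^{\hat f}A_i|$. By bounded differences, $\bar A_i/k$ is sub-Gaussian with variance proxy $1/(4kR)$. The quantity $\Delta$ for the pair $(\hat f,f)$ therefore satisfies $\bE\Delta\le\sqrt{2\log(2k)/(kR)}$. Apply Proposition~\ref{prop:inverse} with $n=\lfloor\min\{k/2,\sqrt{k\log R/8}\}\rfloor$. The first term has the claimed order. The expectation of the second is at most $R^{-1/4}\sqrt{2\log(2R)/k}$, which is $O(1/\sqrt{k\log R})$.
\end{proof}

\section{Finite words with the same deck}

The run lengths in Theorem~\ref{thm:exact} are usually irrational, and rounding them destroys the equality of the decks. We show that exact equality can be restored by appending relatively short words.

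For a word $x=x_1\cdots x_n$, let $\binom xw$ be the number of occurrences of $w$ as a subword of $x$, and put
\[
M(x):=(1+x_1)\cdots(1+x_n)=\sum_w\binom xw\,w .
\]
Two words of length $n\ge k$ have the same $k$-deck if and only if their series $M$ agree in all degrees up to $k$. Let $f_x$ be the profile that equals $1$ on $(\frac{i-1}n,\frac in]$ when $x_i=a$ and equals $0$ elsewhere. For a fixed word $w$ of length $r$,
\begin{equation}\label{eq:density}
n^{-r}\binom xw=S_w(f_x)+O(1/n).
\end{equation}
Note that $n\,d(f_x,f_y)$ is the largest difference between the numbers of letters $a$ in corresponding prefixes of $x$ and $y$.

Let $L_r$ be the lattice spanned over the integers by the brackets $[\cdots[[e_1,e_2],e_3],\ldots,e_r]$ with $e_i\in\{a,b\}$. By the theory of Magnus and Witt \cite[Chapter 5]{MKS}, if $M(x)-M(y)$ has no terms of degree less than $r$, then its part of degree $r$ belongs to $L_r$. The construction in the next proof is a variant of Mal'cev's identities for nilpotent semigroups \cite{Mal}.

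\begin{lem}\label{lem:repair}
For every $Z\in L_r$ there are words $u,v$ of length at most $C_r\|Z\|_1^{1/r}$ such that $M(u)-M(v)$ equals $Z$ plus terms of degree greater than $r$. The constant $C_r$ depends only on $r$.
\end{lem}

\begin{proof}
Say that such a pair $(u,v)$ {\em realizes} $Z$ in degree $r$. Exchanging the two words changes the sign of $Z$. Concatenating two pairs coordinatewise adds the elements that they realize. For a letter $c$ and an integer $t\ge0$, the pair $(c^t,\emptyset)$ realizes $tc$ in degree one.

Suppose that $(u,v)$ realizes $Z$ in degree $r$. Put $D:=M(u)-M(v)$, and let $v^{(1)}$ be the part of $M(v)$ of degree one. Then
\[
M(uc^tv)-M(vc^tu)=D\,M(c^t)M(v)-M(v)M(c^t)\,D,
\]
so $(uc^tv,vc^tu)$ realizes $[Z,tc+v^{(1)}]$ in degree $r+1$. Concatenating this pair with $(vu,uv)$ realizes $t[Z,c]$.

By induction, $t_1\cdots t_r$ times any bracket of degree $r$ is realized by words of length $O(t_1+\cdots+t_r)$. Expansion in base $T$ writes any integer in $[0,T^r)$ as a sum of $r$ products, each of $r$ integers in $[0,T]$. Finally, $Z$ is an integer combination of brackets with coefficients $O(\|Z\|_1)$, as one sees by fixing a basis of $L_r$.
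\end{proof}

\begin{thm}\label{thm:finite}
Let $r_k(n)$ be the maximum of $d(f_x,f_y)$ over words $x,y$ of length $n \ge k$ with the same $k$-deck. Then $r_k(n)\le\pi/(4k)$ for all $n$, and $\lim_{n\to\infty}r_k(n)=r_k$.
\end{thm}

\begin{proof}
The sum $\sum_{i:x_i=a}\binom{i-1}{j}$ counts the subwords of length $j+1$ that end in $a$. For $j<k$ it is determined by the $k$-deck. Hence so are the moments of $f_x$ of orders less than $k$, and Lemma~\ref{lem:moments} gives the first claim. Compactness and \eqref{eq:density} give $\limsup_nr_k(n)\le r_k$.

Conversely, suppose that $P_k^f=P_k^g$. Choose words $x,y$ of length $n$ whose profiles converge to $f,g$ as $n\to\infty$. For $r=1,\ldots,k$ in turn, we append words of length $o(n)$ so that $M(x)-M(y)$ has no terms of degree at most $r$. Appending such words does not change the limiting profiles.

At stage $r$, the part $Z$ of degree $r$ of $M(x)-M(y)$ lies in $L_r$. It has norm $o(n^r)$ by \eqref{eq:density}, because $P_r^f=P_r^g$. Lemma~\ref{lem:repair} provides words $u,v$ of length $o(n)$ that realize $-Z$. Then
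\[
M(xu)-M(yv)=\big(M(x)-M(y)\big)M(u)+M(y)\big(M(u)-M(v)\big)
\]
has no terms of degree at most $r$, as required.

The final words have the same $k$-deck and a common length $n+o(n)$. To obtain a prescribed length, start from slightly shorter words and finish by appending a common suffix of length $o(n)$. Thus $\liminf_nr_k(n)\ge d(f,g)$.
\end{proof}

\section{Example: the word \texorpdfstring{$ab^3a^5b^7\cdots$}{a b3 a5 b7 ...}}

Replacing $\varphi(\theta)$ by a linear function in Section~\ref{sec:family} gives infinite words with integer run lengths, namely
\[
x:=ab^3a^5b^7\cdots,\qquad y:=ba^3b^5a^7\cdots.
\]
Retain each letter independently with probability $\rho$, and let $T_K^x$ and $T_K^y$ be the laws of the first $K$ retained letters.

\begin{thm}\label{thm:trace}
There are absolute constants $c,C>0$ such that, for $0<\rho\le1/200$ and $K\ge1$,
\[
\TV(T_K^x,T_K^y)\le C\exp\Big(-\frac{c}{\rho\log(2+\rho K)}\Big).
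\]
\end{thm}

We work in the Banach algebra of series $U=\sum_wU_w\,w$ with $\|U\|_1<\infty$. We also use the smaller submultiplicative norm $\|U\|_*:=\sum_w|U_w|2^{-|w|}$. For a letter $e$ and $s\in\bC$, put
\[
E_e(s):=(1-\rho)^s\sum_{j\ge0}\binom sj\sigma^je^j,\qquad\sigma:=\frac{\rho}{1-\rho},
\]
where $e^j$ is the word consisting of $j$ copies of that letter. This is an entire function of $s$, its coefficients sum to $1$, and $E_e(s)E_e(s')=E_e(s+s')$. For a nonnegative integer $s$ it is the law of the retained part of a run of length $s$.

\begin{lem}\label{lem:run}
Suppose that $\rho\le1/200$, and write $s=p+iq$ with $p,q$ real.
\begin{enumerate}
\item For all $s$, $\|E_e(s)\|_1\le\exp(3\rho|s|)$.
\item If $p\ge\frac34|s|$, then $\|E_e(s)\|_*\le\exp(-\rho|s|/5)$.
\item If $p>0$ and $|q|\le p$, then $\|E_e(s)\|_1\le\exp(7\rho q^2/p)+2^{-p}$.
\end{enumerate}
\end{lem}

\begin{proof}
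For $0\le\zeta<1$ we have $\sum_j|\binom sj|\zeta^j\le(1-\zeta)^{-|s|}$. Taking $\zeta=\sigma$ gives (1), and taking $\zeta=\sigma/2$ gives (2).

For (3), consider first the terms with $j\le p/2$. For these, $|\binom sj|\le\binom pj\exp(2jq^2/p^2)$. Taylor's theorem shows that $\sum_{j\le p/2}\binom pj\zeta^j\le(1+\zeta)^p$ for $\zeta\ge0$, since the remainder is nonnegative. These terms therefore contribute at most
\[
\big(1-\rho+\rho\exp(2q^2/p^2)\big)^p\le\exp(7\rho q^2/p).
\]
The other terms contribute at most $(2\sigma)^{p/2}2^{|s|}\le(32\sigma)^{p/2}\le2^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
For $z\in\bC$ and $J\ge1$, put
\[
X_J(z):=\prod_{j=0}^{J-1}E_{c_j}(2j+1+z),\qquad
Y_J(z):=\prod_{j=0}^{J-1}E_{\bar c_j}(2j+1-z).
\]
If $z=2i+1$ for an integer $i\ge0$, then the first $2i+1$ factors of $Y$ cancel around the middle one, and $Y_{J+2i+1}(z)=X_J(z)$. Similarly, $X_{J+2i+1}(-z)=Y_J(-z)$.

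Let $\Pi$ be the linear map that replaces each word longer than $K$ by its first $K$ letters. It is a contraction for $\|\cdot\|_1$. We will show that $\Pi X_J(z)$ and $\Pi Y_J(z)$ converge as $J\to\infty$, and we will bound the limits on a disc.

Let $\eta$ be a positive integer with $\rho\eta\le1$, and suppose that $|z|\le\eta$. By part (1) of Lemma~\ref{lem:run}, the product of the norms of the factors with $j<4\eta$ is at most $\exp(108\rho\eta^2)$. For $j\ge4\eta$, the run length has real part at least $7j/4$ and imaginary part of modulus at most $\eta \le j/4$. The corresponding factor $E$ therefore satisfies
\[
\|E\|_*\le\exp(-\rho j/5),\qquad\|E\|_1\le\exp(4\rho\eta^2/j+2^{-j})\le8 .
\]
Consequently, for $J\ge8\eta$,
\begin{align}
\|X_J(z)\|_*&\le\exp\big(108\rho\eta^2-\rho J^2/20\big),\label{eq:star}\\
\|X_J(z)\|_1&\le3\exp\big(\rho\eta^2(108+4\log(J/\eta))\big).\label{eq:one}
\end{align}

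The coefficients of each factor sum to $1$. Hence words of length at least $K$ in $X_J(z)$ make no contribution to $\Pi X_{J+1}(z)-\Pi X_J(z)$. The shorter words have total mass at most $2^K\|X_J(z)\|_*$, so
\[
\|\Pi X_{J+1}(z)-\Pi X_J(z)\|_1\le9\cdot2^K\|X_J(z)\|_* .
\]
Put $J_0:=\lceil10\sqrt{2+\rho K}/\rho\rceil$. Then $J_0\ge10/\rho\ge8\eta$ and $\rho J_0^2/20\ge K$. By \eqref{eq:star}, the increments with $J\ge J_0$ have total norm at most $18\exp(108\rho\eta^2)$. Thus $\Pi X_J(z)$ converges uniformly on the disc, and \eqref{eq:one} bounds the limit. The same argument applies to $Y$.

The difference $D(z)$ of the two limits is analytic in the disc and continuous on its closure. It vanishes at the odd integers in the disc, it satisfies $D(0)=T_K^x-T_K^y$, and
\[
\|D(z)\|_1\le42\exp\big(\rho\eta^2(108+4\log(J_0/\eta))\big),\qquad|z|\le\eta .
\]

Put $L:=\log(2+\rho K)$ and $\eta:=\lfloor\kappa/(\rho L)\rfloor$, where $\kappa\le\frac12$ is a small absolute constant. We may assume that $\eta\ge1$, since otherwise the theorem is trivial. Then $\rho\eta\le\kappa/L \le 1$ and $J_0/\eta\le22L\exp(L/2)/\kappa$. Hence
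\[
\rho\eta\big(108+4\log(J_0/\eta)\big)\le\frac\kappa L\big(108+4\log(22/\kappa)+6L\big)\le\frac1{10}
\]
if $\kappa$ is small enough, uniformly in $L\ge\log2$.

There are at least $\eta/2-1$ odd integers of modulus at most $\eta/2$. Divide $D$ by the corresponding Blaschke factors for the disc $|z|\le\eta$. Each has modulus at most $\frac12$ at the origin, so the maximum principle gives
\[
\|D(0)\|_1\le42\exp(\eta/10)\,2^{1-\eta/2}\le84\exp(-\eta/5). \qedhere
\]
\end{proof}

For instance, take $\rho=n^{-1/2}$ and keep only the first $n$ letters of $x$ and $y$. With probability $1-\exp(-\Omega(\sqrt n))$, at least $\sqrt n/2$ of them are retained. So $\exp(\Omega(\sqrt n))$ traces are needed to tell these two finite words apart from the first $\lfloor\sqrt n/2\rfloor$ letters of each trace.

\begin{rem}
When $K$ is a sufficiently large multiple of $1/\rho$, the order of the exponent in Theorem~\ref{thm:trace} is optimal. This follows from the generating function argument of \cite{DOS,NP}. Take any two infinite words with different first letters. Let $h_i\in\{0,\pm1\}$ be the difference of the indicators of $a$ in position $i+1$, and put $\Phi(v):=\sum_{i\ge0}h_iv^i$. Let $\Delta_j$ be the difference of the probabilities that the $(j+1)^{\mathrm{th}}$ retained letter is $a$. Then
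\[
\sum_{j\ge0}\Delta_jw^j=\rho\,\Phi(1-\rho+\rho w).
\]
By \cite[Theorem 5.1]{BEK}, an analytic function $\Psi$ on the unit disc with $|\Psi(0)|=1$ and $|\Psi(v)|\le1/(1-|v|)$ has supremum at least $\exp(-O(1/\rho))$ on $[1-\rho,1)$. Apply this to $\Psi(v)=\Phi((1-\rho/2)v)$. The series above then has modulus at least $\exp(-O(1/\rho))$ for some $w\in[-\frac12,\frac12]$. Hence $|\Delta_j|\ge\exp(-O(1/\rho))$ for some $j=O(1/\rho)$.
\end{rem}

\end{document}
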